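# CLASSICAL SOLVABILITY OF FRACTIONAL CAUCHY PROBLEMS ON BOUNDED DOMAINS

Claude

*Autonomous unpublished manuscript*

This paper gives necessary and sufficient conditions for a time-fractional diffusion equation with Dirichlet boundary conditions to have a classical solution. The bounded domain $D\subset\mathbb R^d$ is arbitrary, and the continuous initial function may be unbounded. On a Wiener regular domain, a solution with time-integrable supremum norm exists exactly when the Poisson problem with the same data has a classical solution. On other domains an additional spectral condition is needed. The solution is unique, and is represented by a killed diffusion and an inverse stable subordinator. An exact integral test shows how far the integrability requirement can be relaxed without changing the criterion. Orders between one and two are also treated.

**1. Introduction.** In this paper, we determine when the fractional Cauchy problem $\partial_t^\beta u=\Delta u$, $u(0,\cdot)=f$, has a classical solution with zero boundary values on a bounded domain $D$. This replaces the sufficient conditions in the main theorem of Meerschaert, Nane and Vellaisamy [18] by necessary and sufficient ones. The tools are resolvent estimates in the supremum norm, killed diffusions and weighted polynomial approximation. For $0<\beta<1$ and a regular domain, the criterion is that the Poisson problem $-\Delta w=f$, $w|_{\partial D}=0$, has a classical solution. For an arbitrary domain, $w$ must also be a uniform limit of linear combinations of eigenfunctions that vanish continuously on the boundary; see Theorem 3.1.

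Fractional time derivatives model particles that rest for long periods between movements. The scaling limit of such a motion is a Markov process $X$ run on the clock $E_t$, the inverse of a $\beta$-stable subordinator [19]. Baeumer and Meerschaert [5] showed that this time change solves the fractional Cauchy problem in the Banach space sense. In [18], the function $\mathbb E_x[f(X(E_t))I(\tau_D>E_t)]$, where $\tau_D$ is the exit time from $D$, was shown to be a classical solution under two hypotheses. The boundary is of class $C^{1,\alpha}$, and $f\in C^1(\bar D)\cap C^2(D)$ lies in the domain of the Dirichlet Laplacian, with an absolutely and uniformly convergent eigenfunction expansion of $\Delta f$.

Later work has gone in several directions. Chen, Meerschaert and Nane [10] and Toniazzi [23] treat the fractional Laplacian on regular domains, with data in the domain of a high power of the generator. Baeumer, Luks and Meerschaert [4] allow Feller generators, and Chen [9] allows general memory kernels, with $f$ in the domain of the generator. Biočić and Toaldo [7] obtain pointwise solutions for some data outside that domain. Kemppainen [15] applies layer potentials on Lyapunov domains. Necessary and sufficient conditions are known for maximal Hölder regularity up to $t=0$ on smooth domains: Guidetti [14] shows that this requires $f\in C^{2+\theta}(\bar D)$ and compatibility conditions. We also use three established ideas. These are the contour integral for the solution operator [6], the observation that this operator gains only two spatial derivatives [12, 21], and the role of Wiener regularity for the heat semigroup [3].

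Here no regularity of $\partial D$ and no bound on $f$ is assumed. The criterion shows that Wiener's condition on the domain and Dini's condition on the data are sharp (Corollary 3.2). For the narrower solution class of [18], we identify all admissible data, and the domains in which all of these data yield solutions (Theorem 3.5). Operators with measurable coefficients are covered by Theorem 3.6.

Theorem 3.1 concerns solutions whose supremum norm is integrable at $t=0$, and it is natural to ask whether this restriction can be dropped. Theorem 4.1 shows that uniqueness already fails at the growth rate $1/t$. On regular domains the existence criterion survives up to any rate $\omega(t)$ with $\int_0^1t^{-1/2}\log\omega(t)\,dt<\infty$, and it fails beyond this. Finally, Theorem 5.1 settles classical solvability for $1<\beta<2$, a range proposed for study in [18], Remark 4.7.

**2. Preliminaries.** Let $D\subset\mathbb R^d$ be a bounded domain and $D_\infty=(0,\infty)\times D$. We write $\|\cdot\|$ for the supremum norm on $D$, $C_b(D)$ for the bounded continuous functions, and $C_0(D)$ for those that tend to zero at $\partial D$. The space $C(D)$ carries locally uniform convergence. A function is in $C^1(\bar D)$ if it and its gradient extend continuously to $\bar D$.

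Let
$$L=\sum_{i,j=1}^d\partial_j\big(a_{ij}(x)\partial_i\big),$$
where the real symmetric matrix $(a_{ij})$ is measurable, bounded and uniformly elliptic on $\mathbb R^d$. The equation $Lv=g$ means that $v\in H^1_{\rm loc}(D)$ is a weak solution. By Caccioppoli's inequality, $L$ is a closed operator on $C(D)$. This justifies passing $L$ through the limits and integrals below.

Let $X$ be the diffusion generated by $L$, which is Brownian motion at twice the standard speed when $L=\Delta$. Let $\tau_D$ be its exit time from $D$, and put
$$T(t)g(x)=\mathbb E_x[g(X_t)I(\tau_D>t)],\qquad R_\lambda=\int_0^\infty e^{-\lambda t}T(t)\,dt,\qquad G=R_0.$$
We recall some standard facts [11, 13, 22]. The kernel of $T(t)$ is continuous, strictly positive, and at most $Ct^{-d/2}e^{-c|x-y|^2/t}$. The operator $T(t)$ is bounded from $L^2(D)$ to $C_b(D)$, and $T(t)g\to g$ uniformly as $t\to0$ if $g\in C_0(D)$. For bounded $g$, the function $R_\lambda g\in C_b(D)$ is the unique solution in $H^1_0(D)$ of $(\lambda-L)v=g$.

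The resolvent is holomorphic near zero and off the negative axis. The Gaussian bound implies ([20]; see also [11], Theorem 3.4.8) that for every $\theta<\pi$,
$$\|R_\lambda g\|\le \frac{C_\theta\|g\|}{1+|\lambda|},\qquad \lambda\in\Sigma_\theta=\{|\arg\lambda|\le\theta\}.\tag{2.1}$$

Let $\{\phi_n\}\subset H_0^1(D)\cap C_b(D)$ be an orthonormal basis of $L^2(D)$ with $L\phi_n=-\lambda_n\phi_n$, and write $\bar g(n)=\int_Dg\phi_n\,dx$. Let $P_\mu$ be the projection onto the eigenspace of an eigenvalue $\mu$ of $-L$.

We call $D$ *regular* if $T(t)1\in C_0(D)$ for all $t>0$. This says that every boundary point is regular, which is equivalent to Wiener's criterion and does not depend on $L$ [17]. In that case $T(t)$, $G$ and $R_\lambda$ map bounded functions into $C_0(D)$. In general an eigenfunction need not belong to $C_0(D)$, and we define
$$\mathcal A=\text{the uniform closure of the span of all eigenfunctions that belong to }C_0(D).$$
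This space is invariant under $T(t)$ and $R_\lambda$.

LEMMA 2.1. *If $v\in C_0(D)$ and $Lv=-g$ with $g$ bounded, then $v=Gg$. Consequently, if $v\in C_0(D)+G(L^\infty(D))$ and $Lv=0$, then $v=0$.*

PROOF. The functions $(\pm v-\varepsilon)_+$ have compact support in $D$. Testing the equation with them bounds their Dirichlet integrals uniformly in $\varepsilon$. Hence $v\in H^1_0(D)$, so $v=Gg$. For the second claim, apply the first to the component in $C_0(D)$. $\square$

LEMMA 2.2. *For $w\in C_0(D)$ the following are equivalent:*

(a) $w\in\mathcal A$;

(b) *$R_\lambda w\in C_0(D)$ for all $\lambda>0$;*

(c) *$P_\mu w\in C_0(D)$ for every eigenvalue $\mu$.*

*If $D$ is regular, then $\mathcal A=C_0(D)$. If $\mathcal A$ contains a strictly positive function, then $D$ is regular.*

PROOF. Invariance of $\mathcal A$ shows that (a) implies (b). Assume (b). Uniqueness of Laplace transforms in the quotient $C_b(D)/C_0(D)$ gives $T(t)w\in C_0(D)$ for all $t$. Since $T(1)$ maps $L^2(D)$ into $C_b(D)$,
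$$e^{\mu t}\Big(T(t)w-\sum_{\nu<\mu}e^{-\nu t}P_\nu w\Big)\longrightarrow P_\mu w$$
uniformly as $t\to\infty$. Now (c) follows by induction on $\mu$. Under (c), the uniformly convergent series $T(t)w=\sum e^{-\mu t}P_\mu w$ lies in $\mathcal A$, and letting $t\to0$ gives (a).

If $D$ is regular, every eigenfunction is in $C_0(D)$, so (c) always holds. If $0<w\in\mathcal A$ and $K\subset D$ is compact, then
$$T(t)1\le \frac{T(t)w}{\min_Kw}+Ct^{-d/2}|D\setminus K|.$$
The first term is in $C_0(D)$, and the second can be made arbitrarily small. $\square$

Suppose that $w\in C_0(D)$ and $f=-Lw\in C(D)$. The function $f$ need not be integrable, so we use
$$V_\lambda=w-\lambda R_\lambda w\tag{2.2}$$
as a substitute for $R_\lambda f$. It satisfies $(\lambda-L)V_\lambda=f$, and $\|V_\lambda\|\le C\|w\|$ on $\Sigma_\theta$. If $f$ is bounded, then $V_\lambda=R_\lambda f$ by Lemma 2.1.

LEMMA 2.3. *Let $\lambda\in\Sigma_\theta$, let $K\subset D$ be compact, and let $N\ge1$.*

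(a) *If $Lv=\lambda v$ in an open neighborhood $U$ of $K$, then*
$$\sup_K|v|\le C_N(1+|\lambda|)^{-N}\|v\|_{L^2(U)}.$$
*For $L=\Delta$, the same bound holds for each derivative of $v$.*

(b) *If $\chi\in C_c^\infty(D)$ equals one near $K$, then $V_\lambda-R_\lambda(\chi f)=O(|\lambda|^{-N})$ on $K$. Moreover, $\lambda V_\lambda\to f$ uniformly on $K$ as $|\lambda|\to\infty$.*

PROOF. Test the equation in (a) with $\eta^2$ times the complex conjugate of $v$, where $\eta$ is a cutoff. Since $|A+\lambda B|\ge c_\theta(A+|\lambda|B)$ for $A,B\ge0$, we get
$$|\lambda|\int\eta^2|v|^2\le C\int|\nabla\eta|^2|v|^2 .$$
Iterating over nested sets gives the bound in $L^2$ on a neighborhood of $K$. By Kato's inequality, $L|v|\ge-|\lambda||v|$. The local bound for subsolutions ([13], Theorem 8.17), on balls of radius comparable to $(1+|\lambda|)^{-1/2}$, gives the supremum bound at the cost of a fixed power of $1+|\lambda|$. For $L=\Delta$, use interior estimates and $\Delta^kv=\lambda^kv$.

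The difference in (b) is bounded on $D$, uniformly in $\lambda$, and solves $Lv=\lambda v$ near $K$. So (a) applies. It remains to see that $\lambda R_\lambda g\to g$ uniformly for $g\in C_0(D)$. If $g=Gk$ with $k$ bounded, then $\lambda R_\lambda g-g=-R_\lambda k\to0$. A general $g\in C_0(D)$ is the uniform limit of the functions $\varepsilon^{-1}\int_0^\varepsilon T(t)g\,dt$, which have this form. $\square$

Write $I^bu(t)=\Gamma(b)^{-1}\int_0^t(t-r)^{b-1}u(r)\,dr$. For $0<\beta<1$, the Caputo derivative of a continuous function is
$$\partial_t^\beta u=\partial_tI^{1-\beta}(u-u(0)).$$
If $u$ is $C^1$ for $t>0$, integration by parts shows that this equals $\Gamma(1-\beta)^{-1}\int_0^t u'(r)(t-r)^{-\beta}dr$, where the integral may be improper at $r=0$.

Given $0<\beta<2$, fix $\vartheta\in(\pi/2,\pi)$ with $\beta\vartheta<\pi$, and with $\beta\vartheta<\pi/2$ if $\beta<1$. Let $F$ be a Banach space valued function, holomorphic and of polynomial growth on $\Sigma_\vartheta\setminus\{0\}$. Its inverse Laplace transform is
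$$\mathcal K[F](t)=\frac1{2\pi i}\int e^{st}F(s)\,ds,\qquad t>0,$$
where the contour consists of the rays $\arg s=\pm\vartheta$, joined by an arc of $|s|=1/t$ in $\Sigma_\vartheta$. Then $\partial_t\mathcal K[F]=\mathcal K[sF]$ and $\mathcal K[s^{-a}]=t^{a-1}/\Gamma(a)$. Rescaling the contour shows that
$$\|F(s)\|\le M|s|^{-a}\quad\Longrightarrow\quad\|\mathcal K[F](t)\|\le C_aMt^{a-1}.\tag{2.3}$$
If in addition $F(s)=o(|s|^{-a})$ at infinity, the bound improves to $o(t^{a-1})$ as $t\to0$. When $a>0$, the function $\mathcal K[F]$ has Laplace transform $F$, and so $I^b\mathcal K[F]=\mathcal K[s^{-b}F]$; see [2], Section 2.6.

Put $S(t)=\mathcal K[s^{\beta-1}R_{s^\beta}](t)$. Then
$$\|S(t)g\|\le C\min(1,t^{-\beta})\|g\|,\qquad \overline{S(t)g}(n)=E_\beta(-\lambda_nt^\beta)\,\bar g(n),$$
where $E_\beta$ is the Mittag–Leffler function. Recall that $y=E_\beta(-\lambda t^\beta)$ is the only locally integrable solution of $y+\lambda I^\beta y=1$.

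For $\beta<1$, let $E_t$ be the inverse of a standard $\beta$-stable subordinator independent of $X$. Its density is $h(t,l)=t^{-\beta}h(1,lt^{-\beta})$, where $h(1,\cdot)$ is bounded, continuous and strictly positive on $[0,\infty)$. The Laplace transform of $h$ in $t$ is $s^{\beta-1}e^{-ls^\beta}$ [19]. Comparing transforms gives, for bounded $g$,
$$S(t)g(x)=\int_0^\infty T(l)g(x)h(t,l)\,dl=\mathbb E_x[g(X(E_t))I(\tau_D>E_t)].\tag{2.4}$$

**3. Fractional diffusion in bounded domains.** In this section, we characterize the pairs $(D,f)$ for which the fractional Cauchy problem is solvable. We begin with the Laplacian and derive the sharp conditions on the domain and the data. We then turn to the solution class of [18], and to general operators.

Let $0<\beta<1$ and $f\in C(D)$, and consider
$$\begin{aligned}\partial_t^\beta u(t,x)&=Lu(t,x),&&x\in D,\ t>0,\\ u(t,x)&=0,&&x\in\partial D,\ t>0,\\ u(0,x)&=f(x),&&x\in D.\end{aligned}\tag{3.1}$$
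A *solution* is a function $u$, continuous on $[0,\infty)\times D$ and on $(0,\infty)\times\bar D$, such that $\partial_t^\beta u$ and $Lu$ exist and are continuous on $D_\infty$, and (3.1) holds. It is *classical* if $\partial_tu$ and all spatial derivatives of order at most two are continuous on $D_\infty$. It is *integrable* if $\int_0^1\|u(t)\|\,dt<\infty$, where $u(t)=u(t,\cdot)$. Every bounded solution is integrable.

THEOREM 3.1. *Let $D$ be any bounded domain, $L=\Delta$ and $f\in C(D)$. Then (3.1) has an integrable classical solution if and only if*
$$f=-\Delta w\quad\text{for some }w\in\mathcal A\cap C^2(D).\tag{3.2}$$
*For regular $D$, this says precisely that $-\Delta w=f$, $w|_{\partial D}=0$, has a solution in $C^2(D)\cap C(\bar D)$.*

*When (3.2) holds, there is only one integrable solution. It satisfies $\|u(t)\|\le C_\beta t^{-\beta}\|w\|$, and*
$$u(t,x)=-\partial_t^\beta\,\mathbb E_x[w(X(E_t))I(\tau_D>E_t)]=\lim_{n\to\infty}\mathbb E_x[f(X(E_t))I(\tau_{D_n}>E_t)]\tag{3.3}$$
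*for any open sets $D_n\uparrow D$ with $\bar D_n\subset D$. If $f$ is bounded or nonnegative, then*
$$u(t,x)=\mathbb E_x[f(X(E_t))I(\tau_D>E_t)].\tag{3.4}$$

PROOF. Steps 1–4 are valid for every operator $L$ of Section 2, and we write them in that generality.

STEP 1. We first integrate the equation. Let $u$ be any solution. Integrating (3.1) over $(\varepsilon,t)$ and letting $\varepsilon\to0$ gives
$$I^{1-\beta}(u-f)=LI^1u.\tag{3.5}$$
Apply $I^\beta$ and differentiate in $t$. Since $L$ is closed, we obtain
$$u-f=LI^\beta u.\tag{3.6}$$

STEP 2. Next we construct an integrable solution when $f=-Lw$ with $w\in\mathcal A$. With $V_\lambda$ as in (2.2), define
$$u=\mathcal K[s^{\beta-1}V_{s^\beta}].\tag{3.7}$$
Since $V_\lambda\in\mathcal A$, the map $t\mapsto u(t)$ is smooth from $(0,\infty)$ into $C_0(D)$. By (2.3), $\|u(t)\|\le Ct^{-\beta}\|w\|$. The constant depends only on $\beta$, because $\|R_\lambda g\|\le\|g\|/\operatorname{Re}\lambda$.

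On a compact subset of $D$, Lemma 2.3 shows that $s^{\beta-1}V_{s^\beta}-s^{-1}f$ is $O(1/|s|)$ throughout the sector and $o(1/|s|)$ at infinity. Hence $u(t)\to f$ locally uniformly as $t\to0$. Furthermore,
$$\partial_tI^{1-\beta}(u-f)=\mathcal K\big[s^{\beta-1}(s^\beta V_{s^\beta}-f)\big]=\mathcal K[s^{\beta-1}LV_{s^\beta}]=Lu.$$
Thus $u$ is an integrable solution.

STEP 3. Now we prove necessity and uniqueness. Let $u$ be any integrable solution. Then $I^\beta u(t)\in C_0(D)$ for $t>0$. By (3.6), the function $I^\beta u(t)+Gu(t)$ is mapped by $L$ to $-f$, whatever the value of $t$. Lemma 2.1 therefore shows that
$$w:=I^\beta u(t)+Gu(t)\tag{3.8}$$
does not depend on $t$. So far we know that $w\in C_b(D)$ and $-Lw=f$.

Taking the inner product of (3.8) with $\phi_n$ gives the Volterra equation
$$\bar u(t,n)+\lambda_nI^\beta\bar u(t,n)=\lambda_n\bar w(n),$$
whence
$$\bar u(t,n)=\lambda_n\bar w(n)E_\beta(-\lambda_nt^\beta).\tag{3.9}$$
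It follows that $Gu(t)=S(t)w$, so that
$$w-S(t)w=I^\beta u(t)\in C_0(D).$$
As $t\to\infty$ we have $\|S(t)w\|\to0$. Hence $w\in C_0(D)$, and then $S(t)w\in C_0(D)$ for all $t>0$. Taking Laplace transforms, we find that $R_\lambda w\in C_0(D)$ for all $\lambda>0$. By Lemma 2.2, $w\in\mathcal A$.

Finally, $f$ determines $w$ by Lemma 2.1, and $w$ determines $u$ by (3.9). Thus $u$ is the function (3.7).

STEP 4. We derive the stochastic representation. The identity $S(t)w=w-I^\beta u(t)$ gives $\partial_t^\beta S(t)w=-u(t)$. By (2.4), this is the first formula in (3.3).

Let $R^n_\lambda$ be the resolvent on $D_n$, and put $w_n=R_0^nf$. The weak maximum principle gives
$$\sup_{D_n}|w-w_n|\le\sup_{D\setminus D_n}|w|\longrightarrow0.$$
For $\lambda\in\Sigma_{\beta\vartheta}\setminus\{0\}$, the operators $\lambda R_\lambda^n$ have norm at most $\sec(\beta\vartheta)$. Also $R^n_\lambda w(x)\to R_\lambda w(x)$, since $\tau_{D_n}\uparrow\tau_D$. Therefore
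$$R^n_\lambda f(x)=w_n(x)-\lambda R^n_\lambda w_n(x)\longrightarrow V_\lambda(x),$$
with a bound independent of $n$ and $\lambda$. Apply (2.4) on $D_n$ and pass to the limit in the contour integral. This gives the second formula in (3.3). Dominated or monotone convergence then gives (3.4).

STEP 5. It remains to decide when $u$ is classical. The resolvent identity gives $V_\lambda=w-\lambda GV_\lambda$. Using it twice in (3.7), we get
$$u(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)}\,w-\frac{t^{-2\beta}}{\Gamma(1-2\beta)}\,Gw+G^2\,\mathcal K[s^{3\beta-1}V_{s^\beta}](t).\tag{3.10}$$
Let $L=\Delta$. A function with locally bounded Laplacian is in $C^1(D)$, and a function with locally Hölder continuous Laplacian is in $C^2(D)$. Hence $Gw\in C^2(D)$, and $G^2$ maps $C_b(D)$ continuously into $C^2(D)$. The last two terms of (3.10) are therefore smooth functions of $t>0$ with values in $C^2(D)$. Since the coefficient of $w$ does not vanish, $u$ is classical if and only if $w\in C^2(D)$. $\square$

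COROLLARY 3.2. *For $L=\Delta$, the following are equivalent:*

(a) *$D$ is regular;*

(b) *(3.1) has an integrable solution for some $f\ge0$, $f\not\equiv0$;*

(c) *(3.1) has a bounded classical solution for every bounded, locally Dini continuous $f$.*

*Moreover, let $d\ge2$, and let $\kappa$ be a concave modulus of continuity with $\int_0^1\kappa(r)r^{-1}dr=\infty$. Then there is a compactly supported $f$, with modulus of continuity $O(\kappa)$, for which no integrable classical solution exists.*

PROOF. Under (a), we have $w=Gf\in C_0(D)=\mathcal A$ for bounded $f$. Dini continuity of $f$ gives $w\in C^2(D)$ ([13], Problem 4.2), so (c) holds. Clearly (c) implies (b). Under (b), Step 3 gives $w\in\mathcal A$ with $-\Delta w=f$. The strong maximum principle gives $w>0$, so $D$ is regular by Lemma 2.2.

For the last claim we use the classical example for the Poisson equation. Suppose $0\in D$, and take $f=\kappa(|x|)x_1x_2/|x|^2$ near zero, cut off smoothly. Suppose that $-\Delta w=f$ with $w\in C^2(D)$. Write the component of $w$ along the spherical harmonic $x_1x_2/|x|^2$ as $c(|x|)x_1x_2$. Then $c(r)$ and $rc'(r)$ are bounded near zero, and
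$$(r^{d+3}c')'=-r^{d+1}\kappa(r).$$
Concavity gives $c'(r)\le-\kappa(r)/((d+3)r)$. Thus $c$ is unbounded, a contradiction. $\square$

REMARK 3.3. On irregular domains the space $\mathcal A$ can be computed from Lemma 2.2(c). Removing one point from a planar domain does not change its eigenfunctions. For the unit disc without its center, $\mathcal A$ consists of the functions in $C_0(D)$ whose means over all circles about the center vanish. For a rectangle with simple spectrum, punctured at a point on no nodal line, $\mathcal A=\{0\}$. In that domain only $f=0$ admits an integrable solution.

The solutions in [18] have further properties. We say that a solution belongs to $\mathcal H$ if it is bounded and continuous on $[0,\infty)\times\bar D$, has a continuous time derivative on $D_\infty$ with $|\partial_tu|\le Ct^{\beta-1}$, and satisfies $u(t)\in C^1(\bar D)$ for all $t>0$. To treat the last condition on arbitrary domains we need a comparison lemma. Its proof uses the compactness method behind the boundary Harnack principle with a right-hand side [1].

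LEMMA 3.4. *Let $v,y\in C_0(D)$ have bounded Laplacians, with $v>0$ and $|y|\le Cv$ in $D$. If $v\in C^1(\bar D)$, then $y\in C^1(\bar D)$.*

PROOF. Extend $v$ and $y$ by zero, and write $\delta=\operatorname{dist}(x,\partial D)$. It suffices to show that $\nabla y$ has a limit at each boundary point, which we take to be $0$. We use the interior estimate
$$|\nabla q(x)|\le C\delta^{-1}\sup_{B(x,\delta)}|q|+C\delta\|\Delta q\|.\tag{3.11}$$
If $\nabla v(0)=0$, then $\sup_{B(x,\delta)}v=o(\delta)$ as $x\to0$, and (3.11) gives $\nabla y(x)\to0$.

Otherwise, we may assume that $\nabla v(0)=e_d$. Given $\varepsilon>0$, there is an $r>0$ such that
$$(\xi_d-\varepsilon|\xi|)_+\le v(z+\xi)\le(\xi_d+\varepsilon|\xi|)_+,\qquad z\in\partial D\cap B_r,\ |\xi|\le r.\tag{3.12}$$
For the upper bound, integrate $\nabla v$ from the last point of the segment $[z,z+\xi]$ that lies outside $D$. For the lower bound, start at points of $D$ tending to $z$. If $\xi_d>\varepsilon|\xi|$, then $v$ increases in the direction $\xi$, so the segment cannot leave $D$.

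We claim that there are $\rho,\varepsilon\in(0,1/4)$ and $M$, depending only on $d$, with the following property. Let $\Omega\subset B_1$ be open, with
$$B_1\cap\{x_d>\varepsilon\}\subset\Omega\subset\{x_d>-\varepsilon\}.$$
Let $Y\in C(B_1)$ vanish off $\Omega$, with $|Y|\le1$, and with $|\Delta Y|\le\varepsilon$ in $\Omega$. Then, for some $|c|\le M$,
$$|Y-c(x_d)_+|\le\tfrac12\rho^{3/2}\quad\text{on }B_\rho.$$
Indeed, $\Delta|Y|\ge-\varepsilon$ in $B_1$, so a half-ball barrier gives $|Y|\le C(x_d+\varepsilon)_+$ on $B_{1/2}$. Any sequence of such functions with $\varepsilon\to0$ therefore has a subsequence converging uniformly on $B_{1/2}$. The limit vanishes for $x_d\le0$ and is harmonic for $x_d>0$. By reflection, it differs from $c(x_d)_+$ by at most $C|x|^2$, for some $|c|\le M$. Choosing $\rho$ with $C\rho^2\le\rho^{3/2}/4$ proves the claim by contradiction. We decrease $\varepsilon$ so that also $M\varepsilon\le\rho^{3/2}/2$.

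Choose $r$ so that (3.12) holds and $2Mr\|\Delta v\|\le\varepsilon/2$. Then choose $A$ with $Ar^{3/2}\ge\|y\|$ and $r^{1/2}\|\Delta y\|\le A\varepsilon/2$. Fix $z\in\partial D\cap B_r$, and put $r_k=r\rho^k$ and $c_0=0$. We construct numbers $c_k$ with
$$|y-c_kv|\le Ar_k^{3/2}\ \text{ on }B(z,r_k),\qquad |c_{k+1}-c_k|\le MAr_k^{1/2}.$$
Given $c_0,\dots,c_k$, we have $|c_k|\le2MAr^{1/2}$. So the claim applies to
$$Y(x)=\frac{(y-c_kv)(z+r_kx)}{Ar_k^{3/2}}.$$
By (3.12), the choice $c_{k+1}=c_k+cAr_k^{1/2}$ continues the induction.

The limit $c(z)=\lim c_k$ satisfies $|y(x)-c(z)v(x)|\le C|x-z|^{3/2}$ on $B(z,r)$, with $C$ independent of $z$. Comparing the estimates for $z$ and for $0$ at the point $x=|z|e_d$ gives $|c(z)-c(0)|\le C|z|^{1/2}$ for small $z$. Finally, apply (3.11) to $y-c(z)v$, where $z$ is a boundary point nearest to $x$. We obtain $\nabla y(x)\to c(0)e_d$. $\square$

THEOREM 3.5. *Let $L=\Delta$. If (3.1) has a solution in $\mathcal H$, then*
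$$f\in C_0(D)\quad\text{and}\quad\Delta f\in L^\infty(D).\tag{3.13}$$
*There is a solution in $\mathcal H$ for every $f$ satisfying (3.13) if and only if the function $m(x)=\mathbb E_x[\tau_D^2]$ belongs to $C_0(D)\cap C^1(\bar D)$. The solution is then classical and is given by (3.4).*

PROOF. Let $u\in\mathcal H$. Continuity gives $f\in C_0(D)$. The bound on $\partial_tu$ makes $\Delta u=\partial_t^\beta u$ bounded. Letting $t\to0$ in $u(t)=-G\Delta u(t)$ along a weak-* convergent sequence gives $f=Gk$ with $k$ bounded. This proves (3.13).

Note that $m=2G^21$. Suppose that $m\in C_0(D)\cap C^1(\bar D)$. Then $D$ is regular, since $T(t)1\le m/t^2$. If (3.13) holds, then $f=Gk$ with $k$ bounded, and $u=S(t)f$ is a classical solution by Corollary 3.2. Since $\lambda R_\lambda f-f=-R_\lambda k$, we have
$$\partial_tu=-\mathcal K[R_{s^\beta}k],\qquad\|\partial_tu(t)\|\le Ct^{\beta-1}\|k\|.$$
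In particular, $u$ is continuous on $[0,\infty)\times\bar D$. The function $\Delta u(t)=-S(t)k$ is bounded, and (2.4) gives
$$|u(t)|\le\|k\|\int_0^\infty T(l)G1\;h(t,l)\,dl\le Ct^{-\beta}\|k\|\,m.$$
Lemma 3.4 now yields $u(t)\in C^1(\bar D)$.

Conversely, suppose that every $f$ in (3.13) has a solution in $\mathcal H$. Taking a nonzero $f\ge0$ in $C_c^\infty(D)$ shows that $D$ is regular. We may then take $f=G1$, and conclude that $v=S(1)G1\in C^1(\bar D)$. This function is positive and has a bounded Laplacian. We have $G^21\le\|G1\|\,G1$, and $T(l)G1$ decreases in $l$. Therefore
$$G^21=\int_0^1T(l)G1\,dl+T(1)G^21\le(1+\|G1\|)\int_0^1T(l)G1\,dl\le Cv,$$
where the last step uses (2.4) and the positivity of $h$. Lemma 3.4 gives $m\in C^1(\bar D)$. $\square$

The condition on $m$ holds when $\partial D\in C^{1,\alpha}$ ([13], Theorem 8.34), and the data allowed in [18] satisfy (3.13). So Theorem 3.5 contains Theorem 3.1 of [18]. The condition also holds for rectangles, by reflection.

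We close this section with general operators.

THEOREM 3.6. *Let $D$ be any bounded domain, let $L$ have measurable coefficients as in Section 2, and let $f\in C(D)$. Then (3.1) has an integrable solution if and only if $f=-Lw$ for some $w\in\mathcal A$. This solution is unique, and the bound and the representations of Theorem 3.1 hold. In addition:*

(a) *An integrable solution exists for every $f\in C_b(D)$ if and only if $D$ is regular.*

(b) *If $a_{ij}\in C^{1,\alpha}_{\rm loc}(D)$, the solution is classical if and only if $w\in C^2(D)$.*

(c) *If $\partial D\in C^{1,\alpha}$ and $a_{ij}\in C^\alpha(\bar D)$, a solution in $\mathcal H$ exists if and only if $f\in C_0(D)$ and $Lf\in L^\infty(D)$.*

PROOF. The first assertions are Steps 1–4 of the proof of Theorem 3.1. If $D$ is regular, take $w=Gf$ in (a). Conversely, $f=1$ gives $0<G1\in\mathcal A$, and Lemma 2.2 applies. For (b), use (3.10) and interior Schauder estimates.

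For (c), the necessity of the conditions and the bound on $\partial_tu$ follow as in Theorem 3.5. If $f=Gk$ with $k$ bounded, then $u(t)=GS(t)k\in C^{1,\alpha}(\bar D)$ by [13], Theorem 8.34. $\square$

**4. Nonintegrable solutions in bounded domains.** The definition of a solution imposes nothing at the corner $\{0\}\times\partial D$, and integrability was used in Section 3 to control this set. We now determine how much control is needed. Throughout this section, $0<\beta<1$ and $L=\Delta$.

We use a solution of Bernstein's approximation problem due to Izumi and Kawata and to Carleson; see [8] and [16], Chapter VI. Let $W\ge1$ be even and continuous, and grow faster than every polynomial. Suppose that $\log W(e^y)$ is convex and $\int_1^\infty y^{-2}\log W(y)\,dy=\infty$. Then every continuous function of compact support on $\mathbb R$ can be approximated by polynomials in the norm $\sup|\cdot|/W$.

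THEOREM 4.1. *Let $D$ be regular, and let $\omega:(0,1]\to[1,\infty)$ be nonincreasing.*

(a) *For $f=0$, problem (3.1) has a nonzero classical solution with $\|u(t)\|\le C/t$.*

(b) *Suppose that*
$$\int_0^1\frac{\log\omega(t)}{\sqrt t}\,dt<\infty.\tag{4.1}$$
*If (3.1) has a classical solution with $\|u(t)\|\le\omega(t)$ on $(0,1]$, then $f$ satisfies (3.2).*

(c) *Suppose that (4.1) fails and that $\log\omega(e^{-y})$ is convex for $y\ge0$. Then, on the unit disc, there is a classical solution with $\|u(t)\|\le\omega(t)$ on $(0,1]$ whose initial function is not the Laplacian of any function in $C_0(D)$.*

PROOF. STEP 1. We prove (a). The function $v_\lambda=\lambda R_\lambda1-1$ is uniformly bounded on $\Sigma_{\beta\vartheta}$ and satisfies $\Delta v_\lambda=\lambda v_\lambda$. Put
$$u=\partial_tS(t)1=\mathcal K[v_{s^\beta}].$$
Then $u(t)\in C_0(D)$ and $\|u(t)\|\le C/t$. By Lemma 2.3(a), $u$ is smooth and tends to zero locally uniformly as $t\to0$. Moreover,
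$$\partial_t^\beta u=\mathcal K[s^\beta v_{s^\beta}]=\Delta u.$$
Since $S(t)1$ is not constant in $t$, we have $u\not\equiv0$.

STEP 2. For (b), we construct a function $\psi$ on $(0,1)$ such that, with
$$\psi^*(t)=\frac1{\Gamma(\beta)}\int_t^1(r-t)^{\beta-1}\psi(r)\,dr,$$
we have
$$|\psi|+|\psi^*|\le \frac C\omega,\qquad\int_0^1\psi\,dt>0.\tag{4.2}$$

Let $\Omega(y)=y^2\omega(1/y)$ for $y\ge1$, and $\Omega(y)=\omega(1)$ for $0\le y\le1$. Put $b(y)=\log\Omega(1+y^2)$. By (4.1), $\int b(y)(1+y^2)^{-1}dy<\infty$. For $\zeta\in\mathbb C\setminus[1,\infty)$ define the outer function
$$H(\zeta)=\exp\Big(-\frac2\pi\int_{\mathbb R}\frac{z\,b(y)}{z^2+y^2}\,dy\Big),\qquad z=\sqrt{1-\zeta},\quad\operatorname{Re}z>0.$$
It is holomorphic, and positive on $(-\infty,1)$. The quantity $-\log|H|$ is twice the Poisson integral of $b$ at $z$. The set $\{iy:|y|>|z|\}$ has harmonic measure $1/2$ from $z$, and so
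$$|H(\zeta)|\le e^{-b(|z|)}\le1/\Omega(|\zeta|).$$

Let $F(y)=\operatorname{Im}H(y+i0)$, which exists almost everywhere and vanishes for $y<1$. Put $\psi(t)=t^{-1-\beta}F(1/t)$, so that $|\psi|\le1/\omega$. With $\eta=1/t$, a change of variables gives
$$\psi^*(t)=\frac{\eta^{1-\beta}}{\Gamma(\beta)}\int_1^\eta(\eta-y)^{\beta-1}F(y)\,dy.$$
Apply Cauchy's theorem to $(\eta-\zeta)^{\beta-1}H(\zeta)$ on the upper half of the disc $|\zeta|<\eta$, and take imaginary parts. The last integral is then bounded by the contribution of the semicircle, which is at most $C\eta^\beta/\Omega(\eta)$. Thus $|\psi^*|\le C/\omega$.

Cauchy's theorem for $\zeta^{\beta-1}H(\zeta)$ on the upper half-plane gives
$$\int_0^1\psi\,dt=\int_1^\infty y^{\beta-1}F(y)\,dy=\sin(\pi\beta)\int_0^\infty y^{\beta-1}H(-y)\,dy>0.$$
This proves (4.2).

STEP 3. We complete the proof of (b). Multiply (3.6) by $\psi$ and integrate over $(0,1)$ to get
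$$f\int_0^1\psi\,dt=\int_0^1\psi u\,dt-\Delta\int_0^1\psi^*u\,dt.$$
By (4.2), both integrals on the right converge in $C_0(D)$. Since $D$ is regular, the first is $-\Delta$ of a function in $C_0(D)$. Hence $f=-\Delta w$ with $w\in C_0(D)$.

To see that $w\in C^2(D)$, take a nonzero $\varphi\ge0$ in $C_c^\infty(0,\infty)$, and put
$$\psi_1(r)=-\frac1{\Gamma(1-\beta)}\int_0^\infty y^{-\beta}\varphi'(r+y)\,dy.$$
This function is smooth and compactly supported on $[0,\infty)$, and
$$c:=\int_0^\infty\psi_1\,dr=\frac1{\Gamma(1-\beta)}\int_0^\infty t^{-\beta}\varphi(t)\,dt>0.$$
Integrating (3.5) against $-\varphi'$ gives
$$\Delta\Big(cw-\int_0^\infty\varphi u\,dt\Big)=-\int_0^\infty\psi_1u\,dt=\int_0^\infty\psi_1'\,I^1u\,dt.$$
By (3.5), the right side has a continuous Laplacian, so it is in $C^1(D)$. The function in parentheses is therefore in $C^2(D)$. So is $\int\varphi u\,dt$, because $u$ is classical. Hence $w\in C^2(D)$.

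STEP 4. We prepare for (c). Set $\omega(t)=\omega(1)$ for $t>1$. Convexity and the failure of (4.1) imply that $\omega$ grows faster than every power of $1/t$ at zero. The approximation theorem above applies to $W(y)=\omega(y^{-2})^{1/2}$. For small $\varepsilon$ it gives an even polynomial $p$ with
$$|p(y)-(1-|y|/\varepsilon)_+|\le\varepsilon W(y).$$
Define $Q$ by $Q(y^2)=p(y)/p(0)$. Then $Q(0)=1$ and
$$t^{-\beta}|Q(1/t)|\le2\varepsilon^{2\beta}+2\varepsilon t^{-\beta}\omega(t)^{1/2}\le C\varepsilon^\beta\omega(t),\qquad t>0.$$
Each $\partial_t^kt^{-\beta}$ is a nonzero multiple of $t^{-\beta-k}$. Consequently, for every $\gamma>0$ there is a polynomial $P$ with
$$P(0)=1,\qquad|P(\partial_t)t^{-\beta}|\le\gamma\,\omega(t)\quad\text{for all }t>0.\tag{4.3}$$

In polar coordinates on the unit disc, let
$$f_m=c_mr^m\cos m\theta,\qquad w_m=Gf_m=\frac{(1-r^2)f_m}{4(m+1)},$$
with $c_m>0$ chosen so that $\|w_m\|=1$. Then $c_m=O(m^2)$. So $f_m\to0$ locally uniformly with all derivatives, and $w_m\to0$ in $L^2(D)$. The maximum principle for the radial equation gives $\|Gw_m\|\le m^{-2}$. Hence
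$$\|R_\lambda w_m\|=\|Gw_m-\lambda R_\lambda Gw_m\|\le Cm^{-2}.$$

Fix $P$ as in (4.3), and put $u_m=P(\partial_t)S(t)f_m$. From $R_\lambda f_m=w_m-\lambda R_\lambda w_m$ and (2.3), we obtain
$$\|u_m(t)\|\le\frac{|P(\partial_t)t^{-\beta}|}{\Gamma(1-\beta)}+C_Pm^{-2}t^{-2\beta}\big(1+t^{-\deg P}\big)\le2\gamma\,\omega(t)\tag{4.4}$$
for all $t>0$, once $m$ is large.

Since $f_m$ is harmonic, $v_\lambda=\lambda R_\lambda f_m-f_m$ satisfies $\Delta v_\lambda=\lambda v_\lambda$, and
$$u_m-f_m=\mathcal K[s^{-1}P(s)v_{s^\beta}].$$
As in Step 1, $u_m$ is a classical solution with initial function $f_m$. For open $U$ with $\bar U\subset D$, the spectral theorem gives
$$\|v_\lambda\|_{L^2(U)}\le C|\lambda|\,\|w_m\|_{L^2(D)}+\|f_m\|_{L^2(U)}.$$
By Lemma 2.3(a) and (2.3), it follows that $u_m$ and each of its derivatives tend to zero as $m\to\infty$, uniformly on $(0,\infty)\times K$ for every compact $K\subset D$.

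STEP 5. We sum these solutions. For $j\ge1$, choose $P_j$ with $\gamma=2^{-j-1}$ in (4.3). Then choose $m_j>m_{j-1}$ so large that (4.4) holds, and so that $u_{m_j}$ and its derivatives of order at most two are bounded by $2^{-j}$ for $|x|\le1-1/j$.

The sum $u=\sum_ju_{m_j}$ converges in $C_0(D)$ locally uniformly for $t>0$, and $\|u(t)\|\le\omega(t)$. It also converges, with those derivatives, uniformly on each $(0,\infty)\times K$. So (3.5) passes to the limit, and $u$ is a classical solution with initial function $f=\sum_jf_{m_j}$.

Suppose that $f=-\Delta w$ with $w\in C_0(D)$. By Lemma 2.1, the $\cos m_j\theta$ component of $w$ equals $w_{m_j}$, which has norm one. But the angular Fourier coefficients of a continuous function on the closed disc tend to zero uniformly in $r$. This contradiction proves (c). $\square$

REMARK 4.2. The criterion (3.2) thus remains necessary for solutions that grow like $\exp(t^{-a})$ with $a<1/2$, but not for $a=1/2$. This threshold does not depend on $\beta$. For uniqueness, Theorems 3.1 and 4.1(a) are sharp on the scale of powers: it holds among solutions that are $O(t^{-a})$ at zero exactly when $a<1$. We do not know whether every nonintegrable rate permits nonuniqueness on some regular domain. Nor have we treated nonintegrable solutions on irregular domains.

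**5. Fractional diffusion-waves in bounded domains.** We now take $1<\beta<2$ and $L=\Delta$, with $\partial_t^\beta u=\partial_t^{\beta-1}(\partial_tu)$. Given $f,g\in C(D)$, we add to (3.1) the condition
$$\partial_tu(0,x)=g(x),\qquad x\in D,\tag{5.1}$$
and require $\partial_tu$ to be continuous on $[0,\infty)\times D$. Since $t^{-\beta}$ is no longer integrable, we replace integrability by
$$I^\beta u\in C([0,\infty);C_0(D)).\tag{5.2}$$
Every integrable solution satisfies (5.2), because $\beta>1$.

THEOREM 5.1. *Let $D$ be any bounded domain and $1<\beta<2$. Problem (3.1), (5.1) has a classical solution satisfying (5.2) if and only if both of the following hold:*

(i) *$f=-\Delta w_0$ and $g=-\Delta w_1$ for some $w_0,w_1\in\mathcal A\cap C^2(D)$;*

(ii) *$f\in C^1(D)$, and $|\nabla f(x)-\nabla f(y)|=o(|x-y|^{2/\beta-1})$ as $|x-y|\to0$, uniformly on compact subsets of $D$.*

*There is only one such solution, namely*
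$$u(t)=-\Delta\Big(S(t)w_0+\int_0^tS(r)w_1\,dr\Big).\tag{5.3}$$

PROOF. STEP 1. Let $u$ be a solution satisfying (5.2), and put $U=I^\beta u$. Integrating the equation gives $I^{2-\beta}(\partial_tu-g)=\Delta I^1u$. Applying $I^{\beta-1}$, we obtain
$$u-f-tg=\Delta U.$$
Hence $W(t)=U(t)+Gu(t)$ satisfies $-\Delta W(t)=f+tg$. By Lemma 2.1, the second differences of $W$ in $t$ vanish. So $W(t)=w_0+tw_1$, where $w_0,w_1\in C_0(D)+G(L^\infty(D))$, $-\Delta w_0=f$ and $-\Delta w_1=g$.

The function $GU+I^\beta(U-W)$ is harmonic in $x$, and so it also vanishes by Lemma 2.1. For $Z=W-U=Gu$, this says that $GZ+I^\beta Z=GW$. Taking inner products with $\phi_n$ and solving the Volterra equation gives
$$Z(t)=S(t)w_0+I^1S(t)w_1,$$
which proves (5.3).

By (2.3), $\|Z(t)\|\le C(t^{-\beta}+t^{1-\beta})\to0$ as $t\to\infty$. Since $W-Z\in C_0(D)$, it follows that $w_1$, $w_0$ and $Z(t)$ all lie in $C_0(D)$. In particular, $f$ and $g$ determine $w_0$ and $w_1$, and uniqueness follows.

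Taking the Laplace transform of $Z$, we find that for small $s>0$,
$$R_{s^\beta}(sw_0+w_1)=\sum_{k\ge0}(-1)^k\big(s^{k\beta+1}G^{k+1}w_0+s^{k\beta}G^{k+1}w_1\big)\in C_0(D).$$
The exponents in this series are all distinct, since $1/\beta$ is not an integer. Letting $s\to0$ and removing one term at a time shows that every coefficient lies in $C_0(D)$. Thus $R_\lambda w_i\in C_0(D)$ for small $\lambda$, and then for all $\lambda>0$ by analyticity. Lemma 2.2 gives $w_0,w_1\in\mathcal A$.

STEP 2. Conversely, suppose that $f=-\Delta w_0$ and $g=-\Delta w_1$ with $w_0,w_1\in\mathcal A$. Let $V_\lambda^i$ and $u_i$ be given by (2.2) and (3.7) with $w=w_i$. The function (5.3) is $u=u_0+I^1u_1$.

As in Step 2 of the proof of Theorem 3.1, $u$ is smooth in $t>0$ with values in $C_0(D)$. Likewise $u_0(t)\to f$ and $u_1(t)\to g$ locally uniformly as $t\to0$, and
$$\partial_t^2I^{2-\beta}(u-f-tg)=\Delta u.$$
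Condition (5.2) holds because $I^\beta u=W-Z$, and $S(t)w_i\to w_i$ uniformly as $t\to0$.

The argument for (3.10) shows that
$$u(t)-\frac{t^{-\beta}}{\Gamma(1-\beta)}w_0-\frac{t^{1-\beta}}{\Gamma(2-\beta)}w_1$$
is smooth in $t>0$ with values in $C^2(D)$. The two coefficients are linearly independent functions of $t$. So $u$ has the required spatial derivatives exactly when $w_0,w_1\in C^2(D)$.

It remains to prove that $\partial_tu_0(t)\to0$ locally uniformly as $t\to0$ if and only if (ii) holds. Put $\sigma=2/\beta\in(1,2)$, and note that
$$\partial_tu_0=\mathcal K[s^\beta V^0_{s^\beta}-f].\tag{5.4}$$

STEP 3. Assume (ii). Let $k=\chi f$, with $\chi$ as in Lemma 2.3. Let $k_\varepsilon$ be its mollification by an even kernel at scale $\varepsilon=|\lambda|^{-1/2}$. For large $|\lambda|$ we have $k_\varepsilon\in C_c^\infty(D)$, and
$$\|k-k_\varepsilon\|=o(\varepsilon^\sigma),\qquad\|\Delta k_\varepsilon\|=o(\varepsilon^{\sigma-2}).$$
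Since $\lambda R_\lambda k_\varepsilon-k_\varepsilon=R_\lambda\Delta k_\varepsilon$, estimate (2.1) gives $\|\lambda R_\lambda k-k\|=o(\varepsilon^\sigma)$. By Lemma 2.3(b),
$$\lambda V^0_\lambda-f=o(|\lambda|^{-\sigma/2})\tag{5.5}$$
locally uniformly in $D$, as $|\lambda|\to\infty$ in $\Sigma_{\beta\vartheta}$. The transform in (5.4) is therefore $o(1/|s|)$, and $\partial_tu_0(t)\to0$.

STEP 4. Assume instead that $\partial_tu_0(t)\to0$ locally uniformly. By (5.4) and (2.3), $\partial_tu_0$ is bounded on $(0,\infty)\times K$ for each compact $K\subset D$. Its Laplace transform is thus $o(1/s)$ on $K$, which is (5.5) for real $\lambda\to\infty$.

Put $f_j=4^jV^0_{4^j}$. Then, locally uniformly,
$$f_j-f=o(2^{-j\sigma}),\qquad\Delta f_j=4^j(f_j-f)=o(2^{j(2-\sigma)}).$$
Fix $\alpha\in(\sigma-1,1)$, and apply interior $C^{1,\alpha}$ estimates on balls of radius $2^{-j}$ to $d_j=f_{j+1}-f_j$. On a compact set, there are numbers $\varepsilon_j\to0$ such that
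$$|\nabla d_j|\le\varepsilon_j2^{j(1-\sigma)},\qquad|\nabla d_j(x)-\nabla d_j(y)|\le\varepsilon_j2^{j(1-\sigma)}(2^j|x-y|)^\alpha.$$
Hence $f=f_0+\sum_{j\ge0}d_j\in C^1(D)$, and
$$|\nabla f(x)-\nabla f(y)|\le C|x-y|^\alpha+2\sum_{j\ge0}\varepsilon_j2^{j(1-\sigma)}\min\{1,(2^j|x-y|)^\alpha\}=o(|x-y|^{\sigma-1}).$$
This is (ii). $\square$
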